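\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sharpP}{\textup{\#P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{Boson sampling is hard for every squeezed state, however noisy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider boson sampling with copies of an arbitrary fixed state of light. We prove that the output probabilities are \#P-hard to approximate within a constant factor whenever some quadrature of the state has variance below that of the vacuum. Hence, unless the polynomial hierarchy collapses, exact boson sampling with a Gaussian state is classically easy precisely when the state is a mixture of coherent states. This answers a question of Rahimi-Keshari, Lund and Ralph, who asked how much thermal noise makes Gaussian boson sampling easy. We also prove hardness for every pure state that is not coherent and, if laser light is available, for every nonclassical single-mode state of finite rank.

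The proof amplifies an arbitrarily small amount of squeezing into a gadget of polynomial size that acts as a single photon up to an exponentially small error. With this gadget, crude approximations of output probabilities suffice to compute permanents exactly.
\end{abstract}

\section{Introduction}

In boson sampling, single photons pass through an interferometer and are then counted. Aaronson and Arkhipov~\cite{AA} proved that the output probabilities of this experiment are \#P-hard to approximate. It follows that no efficient classical algorithm samples from it exactly, unless the polynomial hierarchy collapses. Their result was soon carried over to other sources of light, among them squeezed vacuum~\cite{Lund,Hamilton}, photon-added coherent and squeezed states~\cite{Seshadreesan,Olson}, and certain superpositions of coherent states~\cite{Rohde}. In the other direction, mixtures of coherent states can be simulated efficiently~\cite{RLR,RRC}. The problem of deciding which of the remaining sources are hard was raised in~\cite{Rohde,Gard}.

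This problem matters most for mixed Gaussian states, since these describe the sources of actual experiments. Rahimi-Keshari, Lund and Ralph~\cite{RLR} asked at what point exact sampling becomes easy as thermal noise is added to squeezed vacuum, and whether entanglement plays a role. Since then, many algorithms have been found that simulate noisy experiments approximately; see for example~\cite{Qi,Lim,AngrisaniMhiri}. Lim and Oh~\cite{LimOh} showed that output probabilities can be approximated multiplicatively when the thermal noise is well above the level that makes the state classical. On the side of hardness, Go, Oh and Jeong~\cite{GOJ} treated loss rates that vanish as the experiment grows. Kuo, Motamedi, Hafezi and Mehraban~\cite{KMHM} proved that exact sampling is hard for the stationary states of Gaussian dynamics with a constant loss rate, where the dynamics is chosen by the reduction.

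To our knowledge, no hardness result was available for a fixed Gaussian source close to the classical boundary. One might expect a range of weakly squeezed states that are too noisy to be hard, in particular because linear optics cannot undo loss~\cite{BerryLvovsky}. We show that there is no such range.

\subsection{Main results}

A \emph{source} is a density operator $\sigma$ on the Fock space of a finite number $s$ of modes. The source is fixed and is not part of the input. We make no computability assumption on it unless we say so.

A source is \emph{classical} if it is a mixture of coherent states. It is \emph{squeezed} if its mean photon number is finite and there is a mode $b^\dagger=\sum_i c_ia_i^\dagger$, with $\sum_i|c_i|^2=1$, such that $b+b^\dagger$ has variance less than $1$. Here $1$ is the variance in the vacuum.

An \emph{experiment} consists of a number $N$ and an $M\times M$ unitary matrix $U$ with entries in $\Q[\ii]$, where $M\ge sN$. We feed $N$ copies of $\sigma$ into the first $sN$ inputs of the interferometer $U$, feed vacuum into the other inputs, and place a detector at each output. Loss at a uniform rate commutes with $U$, so it can be included in $\sigma$.

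Fix a constant $\lambda\ge1$. We call a rational number $\hat p$ a \emph{$t$-approximation} of $p\ge 0$ if
\[
\lambda^{-1}p-2^{-t}\le \hat p\le \lambda p+2^{-t}.
\]
We study one problem for detectors that count photons and one for detectors that only click.

\medskip
\noindent
\begin{tabular}{rp{0.83\textwidth}}
Name:& \textsc{$\sigma$-Count-Probability}\\
Input:& An experiment, a vector $m\in\{0,1\}^M$, and $t$ in unary.\\
Output:& A $t$-approximation of the probability that, for all $j$, detector $j$ receives exactly $m_j$ photons.
\end{tabular}

\medskip
\noindent
\begin{tabular}{rp{0.83\textwidth}}
Name:& \textsc{$\sigma$-Click-Probability}\\
Input:& An experiment, a vector $m\in\{0,1\}^M$, and $t$ in unary.\\
Output:& A $t$-approximation of the probability that the detectors receiving at least one photon are exactly those with $m_j=1$.
\end{tabular}

\medskip
\noindent
We say that $\sigma$ is \emph{hard} if, for every fixed $\lambda$, both problems are \#P-hard under polynomial-time Turing reductions. In particular, purely multiplicative approximation is then \#P-hard.

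\begin{theorem}\label{thm:main}
A source $\sigma$ is hard in each of the following cases:
\begin{enumerate}[(a)]
\item $\sigma$ is squeezed;
\item $\sigma$ is pure and is not a coherent state;
\item $\sigma$ has one mode, is not the vacuum, and gives probability zero to some photon number.
\end{enumerate}
\end{theorem}

Part (a) is the heart of the paper, and it does not require $\sigma$ to be Gaussian. Part (b) covers every nontrivial superposition of coherent states, of any amplitude. For exact sampling, it thus confirms the conjecture of Rohde et al.~\cite{Rohde} that all such generalized cat states are hard. Part (c) is a simple postselection argument, which we include because it comes at no extra cost.

As in~\cite{AA}, hardness of approximation gives hardness of sampling. We say that $\sigma$ has an \emph{efficient sampler} if there is a randomized algorithm that, given an experiment and $t$ in unary, runs in polynomial time and produces each outcome with a probability that is a $t$-approximation of the true one. This covers both constant multiplicative error and total variation error $2^{-t}$, and it is what we mean by exact sampling.

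\begin{corollary}\label{cor:sampling}
If a hard source has an efficient sampler, for either type of detector, then the polynomial hierarchy collapses to its third level.
\end{corollary}

\begin{proof}
Stockmeyer's algorithm~\cite{Stockmeyer} uses randomness and an NP oracle to estimate, within a factor $2$, the probability that the sampler produces a given outcome. This solves the corresponding problem above with $2\lambda$ in place of $\lambda$. Thus $\mathrm{P}^{\sharpP}\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and the collapse follows from Toda's theorem~\cite{Toda}.
\end{proof}

For Gaussian sources we obtain a complete classification.

\begin{corollary}\label{cor:gaussian}
Let $\sigma$ be a Gaussian source whose mean and covariance matrix are computable in polynomial time. If $\sigma$ is classical, then it has an efficient sampler. Otherwise $\sigma$ is hard, and it has no efficient sampler unless the polynomial hierarchy collapses.
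\end{corollary}

\begin{proof}
If $\sigma$ is squeezed, then it is not classical, and Theorem~\ref{thm:main} and Corollary~\ref{cor:sampling} apply. Otherwise its covariance matrix dominates that of the vacuum, so $\sigma$ is a Gaussian mixture of coherent states. The sampler of~\cite{RLR} then draws the coherent amplitudes, sends them through the interferometer, and draws independent Poisson variables. Performing these steps with polynomially many bits of precision gives total variation error at most $2^{-t}$.
\end{proof}

For example, take a thermal state with mean photon number $\bar n$, squeeze it with parameter $r\geq 0$, and let each photon survive with any fixed probability $\eta>0$. The resulting source is hard if
\[
(2\bar n+1)e^{-2r}<1,
\]
and it is classical otherwise. This is also the exact condition under which an interferometer can create entanglement from the source and vacuum~\cite{WEP}. So both parts of the question in~\cite{RLR} are answered.

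Our last result allows laser light as an additional input. Write $\pi_z$ for the coherent state with amplitude $z$. Adding a mode in the state $\pi_1$ does not change whether a source is classical.

\begin{theorem}\label{thm:finite}
Let $\rho$ be a single-mode state of finite rank. Then either $\rho$ is a mixture of finitely many coherent states, or the source $\rho\otimes\pi_1$ is hard. The same holds for every single-mode state $\rho$ whose kernel contains a vector $p(a^\dagger)e^{za^\dagger}|0\rangle$, with $p$ a nonzero polynomial and $z\in\C$.
\end{theorem}

This applies, for instance, to all lossy cat states and to every state whose Husimi function has a zero. Our results concern worst-case interferometers and exact sampling. They also leave some nonclassical, non-Gaussian mixed states unclassified. We return to both points in Section~\ref{sec:conclusion}.

\subsection{Proof outline}

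Every output probability is a constant times $\|\ell_1\cdots\ell_d\|^2$, where the $\ell_j$ are linear forms and $\|\cdot\|$ is a seminorm on polynomials determined by $\sigma$. For single photons this seminorm sees only the multilinear term of the product, whose coefficient is a permanent. For a noisy source it sees the other terms too, and these hide the cancellations that make the permanent hard to approximate.

The first step is to suppress those terms. We look for a product of linear forms $V$ and a linear form $L$ such that $\|V\|^{j-1}\|L^jV\|$ is exponentially smaller than $\|LV\|^j$ for $j\ge2$. The pair $(V,L)$ then plays the role of one photon. Only these ratios matter. In particular we do not prepare a single photon with high fidelity, which would be impossible for a lossy source~\cite{BerryLvovsky}.

To construct the pair, we average many copies of a squeezed source into two linear forms $X$ and $Y$. These behave like the two halves of a noisy two-mode squeezed state. The averaging is a form of the quantum central limit theorem~\cite{CushenHudson}, which also underlies the Gaussification protocol of~\cite{BESP}. However weak the squeezing is, the monomial $X^{2h}$ then has exponentially smaller norm than $X^hY^h$. We exploit this gap with a binary form $F$ for which $(X-Y)F$ contains the middle monomial, while $(X-Y)^2F$ contains only extreme ones. Every binary form is a product of linear forms, so $F$ can be realized by detectors. This construction, Theorem~\ref{thm:amplify}, is the main new ingredient.

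The second step turns approximate values into exact ones. The permanent is an affine function of each matrix entry, and constant-factor approximations of its absolute value locate the zero of that function to any precision. The zero is a ratio of two permanents, so it can be recovered exactly, and the ratios telescope. This method was used for the permanent in~\cite{AA} and for graph polynomials in~\cite{GJsign,BHR}. We use the version of~\cite{BHR}, which compares values on opposite sides of the search region. It suits our setting because it does not need the normalization of the gadget, which we cannot compute.

\paragraph{Organization.}
Section~\ref{sec:prelim} translates experiments into polynomials and defines gadgets. Section~\ref{sec:proof} states two theorems about gadgets and derives Theorems~\ref{thm:main} and~\ref{thm:finite} from them. These two theorems are proved in Sections~\ref{sec:construct} and~\ref{sec:shrink}. Section~\ref{sec:conclusion} discusses what remains open.

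\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilities as norms of polynomials}

We associate a variable $x_i$ with each mode. For a polynomial $p$, let $|p\rangle=p(a_1^\dagger,a_2^\dagger,\ldots)|0\rangle$. Thus $|x^m\rangle=\sqrt{m!}\,|m\rangle$, where $|m\rangle$ is a number state and $m!=\prod_i m_i!$. For polynomials in the variables of $N$ copies of $\sigma$ we define
\[
\ip pq=\langle p|\sigma^{\otimes N}|q\rangle,\qquad \|p\|=\ip pp^{1/2}.
\]
This is a positive semidefinite Hermitian form, antilinear in its first argument. The set of copies is always regarded as part of the data.

We use three elementary facts. First, if $p_1,q_1$ and $p_2,q_2$ belong to disjoint sets of copies, then
\begin{equation}\label{eq:product}
\ip{p_1p_2}{q_1q_2}=\ip{p_1}{q_1}\ip{p_2}{q_2}.
\end{equation}
Second, $\|p\|$ is at most the length of the vector $|p\rangle$, and a creation operator has norm $\sqrt{d+1}$ on states with at most $d$ photons. Hence, for fixed polynomials $V$ and $\xi$ with $\deg\xi\le1$, there is a constant $C$ such that
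\begin{equation}\label{eq:growth}
\|\xi^jV\|\le C^{j+1}\sqrt{j!}\qquad\text{for all }j\ge0.
\end{equation}
Third, for the coherent state $\pi_z$ we have
\begin{equation}\label{eq:coherent}
\ip pq=e^{-|z|^2}\,\overline{p(\bar z)}\,q(\bar z).
\end{equation}

In an experiment, detector $j$ counts the photons in the mode with creation operator $\sum_iU_{ji}a_i^\dagger$. Put $\ell_j=\sum_{i\le sN}U_{ji}x_i$. The remaining inputs are in the vacuum, so the probability of the counts $m\in\N^M$ is
\begin{equation}\label{eq:prob}
\frac1{m!}\Big\|\prod_{j=1}^M\ell_j^{m_j}\Big\|^2.
\end{equation}

\subsection{Building interferometers}

Linear forms are always homogeneous. We call one \emph{rational} if its coefficients lie in $\Q[\ii]$. The next lemma removes the restriction that the forms come from a unitary matrix.

\begin{lemma}\label{lem:embed}
Suppose we have an oracle for \textsc{$\sigma$-Count-Probability} or \textsc{$\sigma$-Click-Probability}. Given rational linear forms $\ell_1,\ldots,\ell_d$ in the variables of $N$ copies of $\sigma$, and $t$ in unary, we can compute a $t$-approximation of $\|\ell_1\cdots\ell_d\|^2$ in polynomial time.
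\end{lemma}

\begin{proof}
Let $B$ be the $d\times sN$ matrix of coefficients, and let $D$ be a common denominator of its entries. Let $q$ be a positive integer, large enough for the conditions below; polynomially many bits suffice. The Hermitian matrix $H=D^2(q^2I-B^\dagger B)$ has entries in $\Z[\ii]$, and for large $q$ it satisfies
\[
H_{ii}\ge\sum_{j\ne i}\big(|\Re H_{ij}|+|\Im H_{ij}|\big)\qquad\text{for all }i.
\]
So $H$ is a combination, with nonnegative integer coefficients, of matrices $w^\dagger w$, where $w$ is a row vector $e_i$ or $e_i+\omega e_j$ with $\omega^4=1$. The binary expansion writes each coefficient as a sum of logarithmically many squares. This gives $H=E^\dagger E$ for a matrix $E$ over $\Z[\ii]$ of polynomial size. Set
\[
T=\frac1q\begin{pmatrix}B\\ E/D\end{pmatrix},\qquad
U=\begin{pmatrix}T&I-TT^\dagger\\0&T^\dagger\end{pmatrix}.
\]
Then $T^\dagger T=I$, and therefore $U$ is unitary. Let $m$ be the indicator vector of the first $d$ detectors. By~\eqref{eq:prob}, the counts $m$ have probability $q^{-2d}\|\ell_1\cdots\ell_d\|^2$.

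The click pattern $m$ also includes outcomes with $k\ge d+1$ photons, all at the first $d$ detectors. On input states with $k$ photons and vacuum in the auxiliary modes, the event that all photons reach these detectors is represented by the $k$-th symmetric power of an operator of norm $\|B/q\|_{\mathrm{op}}^2\le1$. So the additional outcomes have total probability at most $\|B/q\|_{\mathrm{op}}^{2d+2}$. We choose $q$ such that $\lambda\|B\|_{\mathrm{op}}^{2d+2}/q^2\le2^{-t-1}$. We then query the oracle with additive error at most $q^{-2d}2^{-t-1}$ and multiply its answer by $q^{2d}$.
\end{proof}

\subsection{Gadgets}

A \emph{gadget} $(V,L)$ consists of a finite set of copies of $\sigma$, a product $V$ of linear forms in their variables, and one more linear form $L$ in these variables. The product may be empty. The gadget is \emph{rational} if all the forms are rational. We write
\[
\nu_j=\|L^jV\|.
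\]

\begin{definition}
A gadget is an \emph{$(n,\delta)$-photon} if $\nu_1>0$ and $\nu_0^{j-1}\nu_j\le\delta\nu_1^j$ for $2\le j\le n$. It is \emph{squeezed} if for some $w\in\C$,
\begin{equation}\label{eq:squeezed}
\big|\ip V{(L-w)^2V}\big|>\|(L-w)V\|^2 .
\end{equation}
\end{definition}

Neither property changes if $V$ is multiplied by a nonzero scalar. Both sides of~\eqref{eq:squeezed} are continuous in the coefficients of the forms. So a source that has a squeezed gadget also has a rational one.

\section{Proof of the main results}\label{sec:proof}

\subsection{Two theorems about gadgets}

We say that $\sigma$ \emph{implements photons} if there are a polynomial $P\geq 0$ and an algorithm with the following property. Given $n$ and $t$ in unary, it outputs in polynomial time a rational $(n,2^{-t})$-photon with $\nu_1\ge2^{-P(n+t)}$. The algorithm may depend on $\sigma$.

\begin{theorem}\label{thm:amplify}
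Every source that has a squeezed gadget implements photons.
\end{theorem}

\begin{theorem}\label{thm:shrink}
Every source that implements photons is hard.
\end{theorem}

We prove these in Sections~\ref{sec:construct} and~\ref{sec:shrink}. A source also implements photons if it has a rational gadget with $\nu_1>0$ and either $\nu_0=0$ or $\nu_j=0$ for all $j\ge2$. Indeed, this one gadget serves for all $n$ and $t$. We call such a gadget an \emph{exact photon}. To prove that a source is hard, it is therefore enough to find a squeezed gadget or an exact photon.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (a)]
Let $b^\dagger=\sum_ic_ia_i^\dagger$ be a mode in which $b+b^\dagger$ has variance less than $1$. Put $L=\sum_ic_ix_i$, and extend $L$ to an orthonormal basis $L_1=L,L_2,\ldots,L_s$ of the linear forms. For $m\in\N^s$ let $V_m=\prod_iL_i^{m_i}/\sqrt{m!}$. The vectors $|V_m\rangle$ form an orthonormal basis of the Fock space, and $|LV_m\rangle=b^\dagger|V_m\rangle$. With $w=\tr(\sigma b^\dagger)$ we therefore have
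\[
\sum_m\ip{V_m}{(L-w)^2V_m}=\tr(\sigma b^{\dagger2})-w^2,\qquad
\sum_m\|(L-w)V_m\|^2=\tr(\sigma b^\dagger b)-|w|^2.
\]
The sums converge absolutely, because the mean photon number is finite and $|\sigma_{mm'}|^2\le\sigma_{mm}\sigma_{m'm'}$ in this basis. The variance of $b+b^\dagger$ equals
\[
1+2\Re\big(\tr(\sigma b^{\dagger2})-w^2\big)+2\big(\tr(\sigma b^\dagger b)-|w|^2\big).
\]
Since this is less than $1$, the first sum is larger in absolute value than the second. Hence some $(V_m,L)$ satisfies~\eqref{eq:squeezed}.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\sigma=|\psi\rangle\langle\psi|$ and $f(p)=\langle\psi|p\rangle$, so that $\ip pq=\overline{f(p)}f(q)$. Suppose that $\sigma$ has no squeezed gadget and no exact photon. We show that $\psi$ is coherent.

Let $V$ be a monomial. If $f(V)=0$, then $f(x_iV)=0$ for all $i$, since otherwise $(V,x_i)$ would be an exact photon. In particular $f(1)\ne0$. If $f(V)\ne0$, take any linear form $L$ and put $w=f(LV)/f(V)$. The right side of~\eqref{eq:squeezed} is then zero, so the left side must be zero too. This says that $f(V)f(L^2V)=f(LV)^2$. By polarization,
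\[
f(V)f(x_ix_jV)=f(x_iV)f(x_jV)\qquad\text{for all }i,j.
\]
Put $z_i=f(x_i)/f(1)$. The two cases together give $f(x^m)=f(1)z^m$ for all $m$, by induction on the degree. So $\psi$ is a coherent state.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $p_j$ be the probability of $j$ photons, so that $\|x^j\|^2=j!\,p_j$. If $p_j=0<p_{j+1}$ for some $j$, then $(x^j,x)$ is an exact photon. Otherwise there is a largest $j$ with $p_j>0$. We have $j\ge1$ because $\sigma$ is not the vacuum, and $(x^{j-1},x)$ is an exact photon.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
If $\rho$ has finite rank, then the linear map $p\mapsto\rho|p\rangle$ on $\C[x]$ has a nonzero kernel. So it suffices to prove the second statement. For the given $z$, define
\[
[p,q]=\langle pe^{zx}|\rho|qe^{zx}\rangle,\qquad\text{where }|pe^{zx}\rangle=p(a^\dagger)e^{za^\dagger}|0\rangle.
\]
By assumption, the subspace $\mathcal K=\{p\in\C[x]:[p,p]=0\}$ is nonzero. Suppose that $\rho\otimes\pi_1$ has no squeezed gadget. We claim that
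\begin{equation}\label{eq:nosq}
\big|[v,(x-w)^2v]\big|\le[(x-w)v,(x-w)v]\qquad\text{for all }v\in\C[x],\ w\in\C.
\end{equation}
Suppose that $v,w$ violate this. Let $\tilde v$ be a Taylor polynomial of $ve^{zx}$ of large degree $d$. For $j\le2$, the vectors $|x^j\tilde v\rangle$ converge to $|x^jve^{zx}\rangle$ as $d\to\infty$. So $V=\tilde v$ and $L=x$ satisfy~\eqref{eq:squeezed} for the state $\rho$. Let $y$ be the variable of the mode in the state $\pi_1$. The binary form $y^d\tilde v(x/y)$ is a product of linear forms. By~\eqref{eq:product} and~\eqref{eq:coherent}, it gives a squeezed gadget for $\rho\otimes\pi_1$, a contradiction. This proves~\eqref{eq:nosq}. We now apply it three times, each time with a real $\eps\to0$.

First, $\mathcal K$ is an ideal. Let $f\in\mathcal K$, and take $v=(1+\eps x)f$ and $w=1/\eps$. Modulo $\mathcal K$ we have
\[
v\equiv\eps xf,\qquad(x-w)v\equiv\eps x^2f,\qquad(x-w)^2v\equiv-\eps^{-1}xf-x^2f+\eps x^3f.
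\]
The left side of~\eqref{eq:nosq} is $[xf,xf]+O(\eps)$, and the right side is $O(\eps^2)$. Hence $xf\in\mathcal K$. It follows that $\C[x]/\mathcal K$ is a finite-dimensional inner product space, on which multiplication by $x$ defines an operator $T$.

Second, $T$ is diagonalizable. Otherwise there are $\mu$ and orthogonal nonzero vectors $e_1,e_2$ with $(T-\mu)e_2=e_1$ and $(T-\mu)e_1=0$. Take $v=e_1+\eps e_2$ and $w=\mu+\eps$. Then
\[
(T-w)v=-\eps^2e_2,\qquad (T-w)^2v=-\eps^2e_1+\eps^3e_2.
\]
The left side of~\eqref{eq:nosq} is $\eps^2[e_1,e_1]+O(\eps^4)$, and the right side is $O(\eps^4)$. This is a contradiction.

Third, eigenvectors $e,e'$ with different eigenvalues $\mu,\mu'$ are orthogonal. Take $v=e+\eps e'$ and $w=\mu$. The left side of~\eqref{eq:nosq} is $|\eps|\,|\mu'-\mu|^2\,|[e,e']|+O(\eps^2)$, and the right side is $O(\eps^2)$.

We can thus write the class of $1$ as a sum of orthogonal eigenvectors $e_j$ with eigenvalues $\mu_j$. Then
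\[
[p,q]=\sum_j[e_j,e_j]\,\overline{p(\mu_j)}\,q(\mu_j).
\]
By~\eqref{eq:coherent}, $\rho$ has the same matrix elements on the vectors $|pe^{zx}\rangle$ as
\[
\sum_j[e_j,e_j]\,e^{|\mu_j|^2}|e^{z\mu_j}|^{-2}\,\pi_{\bar\mu_j}.
\]
These vectors are dense, since they are the images of the vectors $|p\rangle$ under a displacement operator. So $\rho$ equals this mixture of coherent states.
\end{proof}

\section{Constructing photon gadgets}\label{sec:construct}

This section proves Theorem~\ref{thm:amplify}. Fix a rational squeezed gadget $(V_0,L_0)$. Throughout, $C$ denotes a positive constant that may change from line to line. It depends only on $\sigma$ and this gadget, as do the implied constants and the meaning of ``sufficiently large''.

The left side of~\eqref{eq:squeezed} is nonzero, so $\|V_0\|>0$. Define
\[
z=\frac{\ip{V_0}{L_0V_0}}{\|V_0\|^2},\qquad \xi=L_0-z,\qquad
\alpha=\frac{\ip{V_0}{\xi^2V_0}}{\|V_0\|^2},\qquad
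\beta=\frac{\|\xi V_0\|^2}{\|V_0\|^2}.
\]
Since $\ip{V_0}{\xi V_0}=0$, inequality~\eqref{eq:squeezed} reads $|\alpha+(z-w)^2|>\beta+|z-w|^2$. Hence $|\alpha|>\beta\ge0$. We put
\[
\tau=|\alpha|+\beta,\qquad\gamma=\frac{|\alpha|-\beta}{4\tau}\in(0,\tfrac14].
\]
These numbers appear only in the analysis. The algorithm does not need to know them.

\subsection{Two nearly Gaussian forms}

Let $h$ be a sufficiently large integer, and let $\kappa=2h^5$ and $K=\kappa^2$. Take $K$ copies $(V_j,L_j)$ of the gadget on disjoint sets of variables, and define
\[
W=\prod_{j=1}^KV_j,\qquad X=\frac1\kappa\sum_{j=1}^K\ii^{j}L_j,\qquad Y=\frac1\kappa\sum_{j=1}^K\ii^{-j}L_j.
\]
As $K$ is divisible by $4$, we have $\sum_j\ii^j=\sum_j\ii^{2j}=0$. In particular, $X$ and $Y$ do not change if each $L_j$ is replaced by $L_j-z$. For polynomials $p,q$ in $X$ and $Y$ we write
\[
\ip pq_W=\frac{\ip{pW}{qW}}{\|W\|^2},\qquad\|p\|_W=\ip pp_W^{1/2}.
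\]

We estimate these quantities through the generating functions
\begin{align*}
g(u,v)&=\sum_{a,c\ge0}\frac{\ip{\xi^aV_0}{\xi^cV_0}}{\|V_0\|^2}\,\frac{u^av^c}{a!\,c!},\\
G(u_1,u_2,v_1,v_2)&=\sum_{a,b,c,d\ge0}\ip{X^aY^b}{X^cY^d}_W\,\frac{u_1^au_2^bv_1^cv_2^d}{a!\,b!\,c!\,d!}.
\end{align*}
By~\eqref{eq:growth}, $g$ is entire. Near the origin,
\[
\log g(u,v)=\tfrac12\bar\alpha u^2+\beta uv+\tfrac12\alpha v^2+O(|u|^3+|v|^3).
\]
By~\eqref{eq:product},
\[
G=\prod_{j=1}^Kg\Big(\frac{\ii^{-j}u_1+\ii^ju_2}{\kappa},\,\frac{\ii^jv_1+\ii^{-j}v_2}{\kappa}\Big).
\]
Suppose that all four variables have modulus $O(\sqrt h)$. The cubic terms in the logarithms then contribute $O(Kh^{3/2}/\kappa^3)=O(h^{-7/2})$ in total. Summing the quadratic terms gives
\begin{equation}\label{eq:clt}
G=e^{Q}\big(1+O(h^{-7/2})\big),\qquad
Q=\bar\alpha u_1u_2+\alpha v_1v_2+\beta(u_1v_1+u_2v_2).
\end{equation}
Let $\ip\cdot\cdot_0$ be the Hermitian form on polynomials in two variables whose generating function is $e^Q$ in place of $G$. Finally, put
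\[
R=\sqrt{h\tau},\qquad\Lambda=(h\tau/e)^h,\qquad
E_{a,b}=h\,\Lambda\,R^{a+b-2h}\exp\Big(-\frac{\gamma(a-b)^2}{h}\Big).
\]

The first lemma shows that unbalanced monomials have small norm. This is where the squeezing is used.

\begin{lemma}\label{lem:upper}
If $a+b$ and $c+d$ both differ from $2h$ by at most $\sqrt h$, then
\[
\|X^aY^b\|_W\le CE_{a,b}
\quad\text{and}\quad
\big|\ip{X^aY^b}{X^cY^d}_W-\ip{X^aY^b}{X^cY^d}_0\big|\le Ch^{-7/2}E_{a,b}E_{c,d}.
\]
\end{lemma}

\begin{proof}
We apply Cauchy's estimate on the torus
\[
(|u_1|,|u_2|,|v_1|,|v_2|)=(a,b,c,d)/R.
\]
A variable whose exponent is zero is set to zero, and we let $0^0=1$. All radii are $O(\sqrt h)$, so~\eqref{eq:clt} applies. Using $ac+bd\le(a^2+b^2+c^2+d^2)/2$, we find that $|Q|\le\phi(a,b)+\phi(c,d)$ on the torus, where
\[
\phi(a,b)=\frac{|\alpha|ab+\beta(a^2+b^2)/2}{R^2}=\frac{(a+b)^2}{4h}-\frac{\gamma(a-b)^2}{h}.
\]
Define
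\[
J_{a,b}=\frac{a!\,b!}{a^ab^b}\,R^{a+b}e^{\phi(a,b)}.
\]
Cauchy's estimate for $G-e^Q$ bounds the difference in the statement by $Ch^{-7/2}J_{a,b}J_{c,d}$. The estimate for $G$, with $(c,d)=(a,b)$, gives $\|X^aY^b\|_W^2\le CJ_{a,b}^2$.

It remains to show that $J_{a,b}\le CE_{a,b}$. Write $k=a+b$. Stirling's formula gives $a!/a^a\le e\sqrt{a+1}\,e^{-a}$ for all $a\ge0$. Therefore
\[
J_{a,b}\le e^2(k+1)R^k\exp\Big(\frac{k^2}{4h}-k-\frac{\gamma(a-b)^2}{h}\Big).
\]
Now $k^2/(4h)-k=(k-2h)^2/(4h)-h\le\frac14-h$, while $R^ke^{-h}=\Lambda R^{k-2h}$ and $k+1\le4h$.
\end{proof}

The second lemma shows that the bound for the balanced monomial is tight up to a polynomial factor.

\begin{lemma}\label{lem:lower}
We have $\ip{X^hY^h}{X^cY^d}_0=0$ if $c\ne d$, and $\ip{X^hY^h}{X^hY^h}_0\ge\Lambda^2$.
\end{lemma}

\begin{proof}
Every monomial $u_1^au_2^bv_1^cv_2^d$ of $Q$ satisfies $a-b=c-d$, and so does every monomial of $e^Q$. This gives the first claim. For the second, we read off the coefficient of $(u_1u_2v_1v_2)^h$ and use the Cauchy--Schwarz inequality:
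\[
\ip{X^hY^h}{X^hY^h}_0=(h!)^2\sum_{j=0}^h\binom hj^2|\alpha|^{2j}\beta^{2h-2j}\ge\frac{(h!)^2\tau^{2h}}{h+1}.
\]
The last expression is at least $\Lambda^2$, since $(h!)^2\ge2\pi h(h/e)^{2h}$.
\end{proof}

\subsection{Filtering out a photon}

We use the binary form
\[
F=\sum_{c=0}^{2h-1}(2h-c)X^cY^{2h-1-c}.
\]
A direct calculation gives
\begin{align}
(X-Y)F&=\sum_{c=1}^{2h}X^cY^{2h-c}-2hY^{2h},\label{eq:once}\\
(X-Y)^2F&=X^{2h+1}-(2h+1)XY^{2h}+2hY^{2h+1}.\label{eq:twice}
\end{align}

\begin{lemma}\label{lem:filter}
Let $\tilde F$ be a binary form of degree $2h-1$ such that the absolute values of the coefficients of $\tilde F-F$ sum to at most $e^{-h}$. Put $\mu_j=\|(X-Y)^j\tilde F\|_W$. If $h$ is sufficiently large, then
\[
\mu_0\le\frac{Ch^3\Lambda}{R},\qquad
\mu_1\ge\frac{\Lambda}{Ch},\qquad
\mu_j\le C2^jh^2\Lambda R^{j-1}e^{-\gamma h}\quad\text{for }2\le j\le\sqrt h.
\]
\end{lemma}

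\begin{proof}
The form $(X-Y)^jF$ has degree $2h-1+j$, so Lemma~\ref{lem:upper} applies to all monomials that occur below. We first treat $\tilde F=F$.

The coefficients of $F$ sum to at most $3h^2$, and each of its monomials has norm at most $Ch\Lambda/R$. This gives the bound on $\mu_0$.

Let $2\le j\le\sqrt h$. By~\eqref{eq:twice}, every monomial $X^aY^b$ of $(X-Y)^jF$ has $|a-b|\ge2h+1-j\ge h$. Its norm is therefore at most $Ch\Lambda R^{j-1}e^{-\gamma h}$. The absolute values of the coefficients sum to at most $2^{j-2}(4h+2)$, which gives the bound on $\mu_j$.

By~\eqref{eq:once} and Lemma~\ref{lem:lower}, we have $\ip{X^hY^h}{(X-Y)F}_0\ge\Lambda^2$. The absolute values of the coefficients in~\eqref{eq:once} sum to $4h$. So, by Lemma~\ref{lem:upper}, replacing $\ip\cdot\cdot_0$ by $\ip\cdot\cdot_W$ changes this inner product by at most
\[
4h\cdot Ch^{-7/2}(h\Lambda)^2=4Ch^{-1/2}\Lambda^2\le\Lambda^2/2.
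\]
The Cauchy--Schwarz inequality and $\|X^hY^h\|_W\le Ch\Lambda$ now give the bound on $\mu_1$.

For general $\tilde F$, Lemma~\ref{lem:upper} shows that
\[
\|(X-Y)^j(\tilde F-F)\|_W\le C2^je^{-h}h\Lambda R^{j-1}\qquad\text{for }0\le j\le\sqrt h.
\]
Since $\gamma<1$ and $h$ is large, this only changes the constants in the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Given $n,t\ge1$, the algorithm sets $h=c_0(n+t)^2$, where $c_0$ is a sufficiently large fixed integer. It forms $W$, $X$ and $Y$, which have polynomial size.

The coefficient of $X^{2h-1}$ in $F$ is $1$, so $F=\prod_{r=1}^{2h-1}(X-\zeta_rY)$. The $\zeta_r$ are the roots of a monic integer polynomial with coefficients at most $2h$, and so $|\zeta_r|\le2h+1$. They can be approximated to polynomially many bits in polynomial time~\cite{Pan}. The algorithm computes approximations $\tilde\zeta_r\in\Q[\ii]$ such that $\tilde F=\prod_r(X-\tilde\zeta_rY)$ satisfies the hypothesis of Lemma~\ref{lem:filter}. It outputs the rational gadget
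\[
(V,L)=(\tilde FW,\ X-Y).
\]

For this gadget $\nu_j=\|W\|\mu_j$. In the ratio below the powers of $\|W\|$, $\Lambda$ and $R$ cancel. Thus, for $2\le j\le n$, Lemma~\ref{lem:filter} gives
\[
\frac{\nu_0^{j-1}\nu_j}{\nu_1^j}\le(Ch^4)^je^{-\gamma h}\le(Ch^4)^{\sqrt h}e^{-\gamma h}\le2^{-\sqrt h}\le2^{-t}.
\]
Moreover, $\Lambda\ge1$ for large $h$, and so $\nu_1\ge\|V_0\|^K/(Ch)$. This is at least $2^{-P(n+t)}$ for a suitable polynomial $P$.
\end{proof}

\section{Interval shrinking: a proof of Theorem~\ref{thm:shrink}}\label{sec:shrink}

We first show that photon gadgets turn norms into permanents. Let $A$ be a $k\times k$ matrix, and let $(V_1,L_1),\ldots,(V_k,L_k)$ be copies of one gadget on disjoint sets of variables. Define the product of linear forms
\[
\Phi_A=\prod_{i=1}^kV_i\cdot\prod_{r=1}^k\Big(\sum_{i=1}^kA_{ri}L_i\Big).
\]

\begin{lemma}\label{lem:permanent}
If the gadget is an $(n,\delta)$-photon with $k\le n$ and $\delta\le1$, then
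\[
\Big|\nu_1^{-k}\|\Phi_A\|-|\per A|\Big|\le\delta\prod_{r=1}^k\sum_{i=1}^k|A_{ri}|.
\]
\end{lemma}

\begin{proof}
Expand $\Phi_A$ in the terms $\prod_iL_i^{m_i}V_i$ with $\sum_im_i=k$. The absolute values of the coefficients sum to at most $\prod_r\sum_i|A_{ri}|$. By~\eqref{eq:product}, such a term has norm $\prod_i\nu_{m_i}$. The term with $m=(1,\ldots,1)$ has coefficient $\per A$ and norm $\nu_1^k$.

In any other term some $m_i$ is at least $2$, and the number of indices with $m_i=0$ equals $\sum_{i:\,m_i\ge2}(m_i-1)$. Hence
\[
\prod_i\nu_{m_i}=\prod_{i:\,m_i=1}\nu_1\cdot\prod_{i:\,m_i\ge2}\nu_0^{m_i-1}\nu_{m_i}\le\delta\nu_1^k.
\]
The lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
Suppose we have an oracle for one of the two problems. We may assume that $\lambda$ is an integer. We show how to compute the permanent of an $n\times n$ matrix $A$ with entries in $\{0,1\}$, which is \#P-hard~\cite{Valiant}.

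A matching algorithm decides whether $\per A=0$. If $\per A\ne0$, it also lets us permute the columns so that all diagonal entries are $1$. Let $A_k$ be the leading $k\times k$ submatrix, and let $p_k=\per A_k$. Then $1\le p_k\le n!$ and
\[
\per A=\prod_{k=2}^n\frac{p_k}{p_{k-1}}.
\]
So it suffices to compute $y^*=p_k/p_{k-1}$ exactly for each $k$. Let $A_k(y)$ be obtained from $A_k$ by subtracting $y$ from its last diagonal entry. Then
\[
\per A_k(y)=p_{k-1}(y^*-y).
\]

Put $\theta=1/(8\lambda)$ and $\Delta_0=1/(2(n!)^2)$. Choose $t$ of polynomial size with $2^{-t}(n+n!)^n\le\theta\Delta_0$, and construct a rational $(n,2^{-t})$-photon with $\nu_1\ge2^{-P(n+t)}$. Write $\Phi(y)=\Phi_{A_k(y)}$. By Lemma~\ref{lem:permanent}, for all $y\in[0,n!]$,
\begin{equation}\label{eq:affine}
\Big|\nu_1^{-k}\|\Phi(y)\|-p_{k-1}|y^*-y|\Big|\le\theta\Delta_0.
\end{equation}

We maintain a rational interval $[y_0,y_1]$ that contains $y^*$, starting with $[0,n!]$. Suppose that its length $\Delta$ is at least $\Delta_0$, and put $Z=(\nu_1^kp_{k-1}\Delta)^2$. We do not know $Z$, but we know that $Z\ge2^{-2nP(n+t)}\Delta_0^2$. So we can choose $t'$ of polynomial size with $2^{-t'}\le Z/(8\lambda)$. Using Lemma~\ref{lem:embed}, we compute $t'$-approximations $r_0$ and $r_1$ of $\|\Phi(y_0)\|^2$ and $\|\Phi(y_1)\|^2$.

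If $y^*\ge y_1-\theta\Delta$, then~\eqref{eq:affine} and $p_{k-1}\geq 1$ give
\[
\|\Phi(y_1)\|^2\le(2\theta)^2Z=\frac{Z}{16\lambda^2},\qquad
\|\Phi(y_0)\|^2\ge(1-2\theta)^2Z\ge\frac{9Z}{16}.
\]
In that case
\[
r_1\le\frac{3Z}{16\lambda}<\frac{7Z}{16\lambda}\le r_0.
\]
By symmetry, $y^*\le y_0+\theta\Delta$ implies $r_0<r_1$. We therefore remove a piece of length $\theta\Delta$ from the right end of the interval if $r_0\le r_1$, and from the left end otherwise. The new interval still contains $y^*$.

After $O(n\log n)$ steps the length is below $\Delta_0$, and the endpoints have polynomial size throughout. Two distinct fractions with denominators at most $n!$ differ by at least $(n!)^{-2}$. So $y^*$ is the only such fraction in the final interval, and the continued fraction algorithm finds it in polynomial time.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The remaining nonclassical sources.}
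We do not know whether every nonclassical source is hard, and photon gadgets cannot decide this. Let $\rho$ be the single-mode state that is diagonal in the number basis and for which $\|x^j\|^2$ is proportional to $1,1,1,2,4,8,\ldots$ for $j=0,1,2,\ldots$. If $\rho$ were classical, these numbers would be the moments $\int|z|^{2j}\,d\mu$ of a positive measure. The first three would force $|z|=1$ almost everywhere, contradicting the fourth. So $\rho$ is not classical.

On the other hand, multiplication by $x$ is a bounded weighted shift $S$ with nondecreasing weights, so $S^*S\ge SS^*$. The same inequality then holds for $T=L-w$, where $L$ is any linear form in copies of $\rho$ and $\pi_1$. It follows that
\[
|\ip V{T^2V}|\le\|TV\|^2\qquad\text{and}\qquad\|TV\|^2\le\|V\|\,\|T^2V\|.
\]
Thus $\rho\otimes\pi_1$ has no squeezed gadget and no $(2,\delta)$-photon with $\delta<1$. It would be interesting to determine the complexity of this source.

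\paragraph{Dark counts and distinguishable photons.}
Our results allow any fixed rate of uniform loss and any noise in the source that leaves it squeezed. They assume that the unused inputs are in the vacuum and that the detectors have no dark counts. The simulation of~\cite{RRC} also covers dark counts, and we do not know whether its threshold is sharp for exact sampling in that case. The same question can be asked for photons that differ in a degree of freedom which the detectors do not resolve.

\paragraph{Approximate sampling.}
The interferometers in our reduction are highly structured, and the outcomes we use are exponentially unlikely. Our theorems therefore say nothing about sampling with constant or inverse-polynomial total variation error, and they do not conflict with algorithms for that task such as~\cite{Qi,Lim,AngrisaniMhiri}. They do show that for a nonclassical Gaussian source no simulation can run in time polynomial in both the size of the experiment and the logarithm of the inverse error, on all interferometers, unless the polynomial hierarchy collapses.

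\end{document}
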